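# Small-slope forms of half-integral weight are classical: a proof by Cauchy's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramsey proved that overconvergent modular forms of weight $k/2$ and $U_{p^2}$-slope less than $k-2$ are classical. We give a short proof of his theorem in its most general form, for all primes, levels and characters. The obstruction to classicality is a residue, and we bound it by Cauchy's inequality on one fixed contour in the supersingular locus.

## 1. Introduction

### The theorem

Let $p$ be a prime and $K$ a complete, algebraically closed extension of $\mathbb Q_p$, with $v(p)=1$ and $|p|=1/p$. Other fields are treated in §5. Let $M$ be a positive integer divisible by $4$ and by $p$. Let $X=X_1(M)$ be the projective modular curve over $K$, and let $Y$ be the complement of its cusps. Fix a cusp $\infty=(\mathrm{Tate}(q),\zeta_M)$, with local parameter $q$.

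Put $\theta=\sum_{i\in\mathbb Z}q^{i^2}$. Its divisor is the $\mathbb Q$-divisor $\Sigma=\sum_x\Sigma_x[x]$ obtained by pulling back one quarter of the cusp $1/2$ of $X_1(4)$. It is supported on cusps other than $\infty$.

For an elliptic curve $E/K$ with good reduction, let $h(E)$ be the valuation of its Hasse invariant, truncated at $1$. Put $h=0$ at all other points of $X$. For rational $0<r<1$, let $A_r$ be the connected component of the affinoid $\{h\le r\}\subset X$ that contains $\infty$.

Fix an integer $k\ge0$. A series $f\in K[[q]]$ is *overconvergent of weight $k/2$* if $f=\theta^kF(q)$, where $F$ is a meromorphic function on some $A_r$ with $\operatorname{div}F\ge-k\Sigma$. It is *classical* if $F$ can be taken to be a rational function satisfying this inequality on all of $X$. The operator $U=U_{p^2}$ is
$$U\Big(\sum a_iq^i\Big)=\sum a_{p^2i}\,q^i .$$

**Theorem.** *Let $f$ be overconvergent of weight $k/2$. Let $Q\in K[T]$ be a monic polynomial all of whose roots have valuation less than $k-2$. If $Q(U)f$ is classical, then $f$ is classical. In particular, if $Uf=\alpha f$ with $v(\alpha)<k-2$, then $f$ is classical.*

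For odd $k$ this gives the main result of Ramsey [R]: his Theorem 6.1 together with its polynomial form at the end of his §6. The translation into his notation is in §5. His construction of the eigencurve is independent of this theorem and is not discussed here. For even $k$ the Theorem gives Coleman's small-slope theorem at level $M$.

### Previous proofs

In integral weight the theorem is due to Coleman [C1, C2], who used de Rham cohomology and a dimension count. Kassaei [K1, K2] reproved it by combining Buzzard's analytic continuation [Bu] with a gluing lemma.

Ramsey's proof, the only one I know in half-integral weight, follows Kassaei. It continues the form in three stages and then glues. It uses canonical subgroups of higher order, integral models and norms on line bundles.

The two shortest proofs I know are written for integral weight.

* Boxer and Pilloni [BP] locate the obstruction in coherent cohomology with support and bound the slopes of $U_p$ there. This requires the dynamics of the Hecke correspondence, its compact action on that cohomology, and integral estimates on the ordinary locus.
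* Howe [H1] embeds the quotient of overconvergent forms by classical forms into completed cohomology. The deduction is then very brief, but the embedding ([H2], or independently Pan [P]) requires the perfectoid modular curve and the Hodge–Tate period map.

### What is new

The contribution is the proof. Call a rational differential $\eta$ on $X$ a *test differential* if
$$\operatorname{ord}_x\eta\ge\lfloor k\Sigma_x\rfloor\qquad\text{for all }x\ne\infty .$$
For any $f\in K[[q]]$ put
$$\langle f,\eta\rangle=\operatorname{Res}_{q=0}\big(f\,\theta^{-k}\eta\big).$$
The Theorem follows in a few lines from the next estimate, which we prove directly.

**Proposition.** *If $f$ is overconvergent of weight $k/2$ and $\eta$ is a test differential, then*
$$|\langle U^nf,\eta\rangle|=O\big(p^{-n(k-2)}\big)\qquad(n\to\infty).$$

The idea of bounding $U$ on an obstruction is shared with [BP] and [H1]. The difference is that we estimate $U^n$ in a single step, on a contour whose image in $X$ does not depend on $n$. We therefore never need to know how the Hecke correspondence moves regions of $X$.

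The proof uses no canonical subgroups, analytic continuation, gluing, integral models of $X$, cohomology of analytic spaces, or compact operators. It is the same for every $p$ and every $M$. Its inputs are:

* Serre duality and the residue theorem on an algebraic curve;
* the transformation law of $\theta$;
* Weierstrass preparation and basic properties of affinoids;
* textbook facts about elliptic curves and the Hasse invariant.

From [R] we use only definitions. I claim no novelty for the four lemmas individually, and all four are proved below.

## 2. The obstruction is a residue

The first lemma is Serre duality, used as in Borcherds [Bo, §3].

**Lemma 1.** *If $f\in K[[q]]$ and $\langle f,\eta\rangle=0$ for every test differential $\eta$, then $f$ is classical.*

*Proof.* Put $D=\lfloor k\Sigma\rfloor$. For $i\ge1$ there is an exact sequence
$$H^0(X,\mathcal O(D))\longrightarrow K[[q]]/q^i\longrightarrow H^1(X,\mathcal O(D-i\infty)).$$
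Serre duality identifies the last space with the dual of $H^0(X,\Omega^1(i\infty-D))$, and the last map with the residue pairing at $\infty$. All elements of $H^0(X,\Omega^1(i\infty-D))$ are test differentials. Hence $f/\theta^k\equiv F_i\pmod{q^i}$ for some $F_i\in H^0(X,\mathcal O(D))$.

For $i>\deg D$ we have $F_{i+1}-F_i\in H^0(X,\mathcal O(D-i\infty))=0$. So $f/\theta^k=F_i$ for large $i$. ∎

Next we write $\langle U^nf,\eta\rangle$ as a residue. Let $W_n$ be the smooth projective curve whose noncuspidal points are the triples $(E,P,C)$, where $(E,P)\in Y$ and $C\subset E$ is cyclic of order $p^{2n}$ with $C\cap\langle P\rangle=0$. It has two finite maps to $X$:
$$\pi_1(E,P,C)=(E,P),\qquad \pi_2(E,P,C)=(E/C,\,P\bmod C).$$

Over $\mathbb C$, take $E=\mathbb C/(\mathbb Z+\mathbb Z\tau)$ and $P=1/M$. Since $p\mid M$, the possible $C$ are the $p^{2n}$ groups $\langle(\tau+a)/p^{2n}\rangle$. So $W_n$ is the modular curve of $\Gamma_1(M)\cap\Gamma^0(p^{2n})$, and $\pi_1,\pi_2$ are induced by $\tau\mapsto\tau$ and $\tau\mapsto\tau/p^{2n}$. The fibre $\pi_1^{-1}(\infty)$ is a single cusp $\infty_n$, and $\pi_2(\infty_n)=\infty$. The parameter $s=e^{2\pi i\tau/p^{2n}}$ at $\infty_n$ satisfies
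$$\pi_1^*q=s^{p^{2n}},\qquad \pi_2^*q=s .$$

On $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(4)$, the automorphy factor of $\theta$ is $\epsilon_d^{-1}\left(\frac cd\right)(c\tau+d)^{1/2}$, where $\epsilon_d$ depends only on $d$ [Sh, §1]. Because $p^{2n}$ is a square, it follows that
$$\Theta_n=\theta(\tau/p^{2n})/\theta(\tau)$$
is a rational function on $W_n$. Its divisor is $\pi_2^*\Sigma-\pi_1^*\Sigma$. These curves, maps and functions are defined over $\overline{\mathbb Q}$, and we regard them over $K$.

**Lemma 2.** *Let $f=\theta^kF$ be overconvergent, with $F$ defined on $A_r$, and let $\eta$ be a test differential. On $\pi_2^{-1}(A_r)$, the differential*
$$\xi_n=p^{-2n}\,\Theta_n^k\cdot\pi_2^*F\cdot\pi_1^*\eta$$
*is regular away from $\infty_n$, and its residue at $\infty_n$ is $\langle U^nf,\eta\rangle$. If $f$ is classical, this residue is zero.*

*Proof.* Let $y\ne\infty_n$. Put $x=\pi_1(y)\neq\infty$, and let $e$ be the ramification index of $\pi_1$ at $y$. Then
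$$1+\operatorname{ord}_y\pi_1^*\eta=e\,(1+\operatorname{ord}_x\eta)>ek\Sigma_x,
\qquad
\operatorname{ord}_y(\Theta_n^k\,\pi_2^*F)\ge-ek\Sigma_x .$$
Thus $\operatorname{ord}_y\xi_n>-1$, so $\xi_n$ is regular at $y$.

Write $\eta=\theta^kg(q)\,dq/q$ with $g\in K((q))$. At $\infty_n$ the theta factors cancel, leaving
$$\xi_n=f(s)\,g(s^{p^{2n}})\,\frac{ds}s .$$
Its residue is the constant term of $(U^nf)\,g$, which is $\langle U^nf,\eta\rangle$.

If $f$ is classical, the same computation applies on all of $W_n$. The residue theorem then shows that the residue is zero. ∎

## 3. Two estimates

The first estimate is Cauchy's inequality on a finite cover of a disc. What matters is that the bound does not depend on the cover. The use of traces and commutators is in the spirit of Tate [T].

**Lemma 3.** *Let $t$ be a finite map from a smooth affinoid curve $Z$ to the closed unit disc. Write $\|\cdot\|$ for the supremum over $\partial Z=\{|t|=1\}$. For $u,w\in\mathcal O(Z)[1/t]$,*
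$$\Big|\sum_{t(y)=0}\operatorname{Res}_y(u\,dw)\Big|\le\|u\|\,\|w\| .$$

*Proof.* By scaling, it suffices to bound the sum by $1$ when $\|u\|,\|w\|\le1$.

Let $L$ be the fraction field of $K\langle t\rangle$, and let $R\subset L$ be the valuation ring of the Gauss norm. The derivation $d/dt$ preserves $R$. It extends to a derivation $\nabla$ of the finite étale $L$-algebra $B=\mathcal O(Z)\otimes_{K\langle t\rangle}L$. Residues commute with traces, as one checks in a formal parameter $z$ with $t=z^e$. So the sum equals $\operatorname{Res}_{t=0}(\rho\,dt)$, where
$$\rho=\operatorname{Tr}_{B/L}(u\,\nabla w).$$

Choose any $L$-basis of $B$. Let $\mathbf u,\mathbf w$ be the matrices of multiplication by $u,w$, and let $\mathbf w'$ be the entrywise derivative of $\mathbf w$. In this basis $\nabla=d/dt+\mathbf a$ for some matrix $\mathbf a$. Multiplication by $\nabla w$ is the commutator $[\nabla,\mathbf w]=\mathbf w'+[\mathbf a,\mathbf w]$. Since $\operatorname{tr}(\mathbf u[\mathbf a,\mathbf w])=\operatorname{tr}(\mathbf a[\mathbf w,\mathbf u])=0$, we obtain
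$$\rho=\operatorname{tr}(\mathbf u\,\mathbf w')\qquad\text{in every basis.}\tag{1}$$
We apply (1) in two bases.

First, $\mathcal O(Z)$ is free over the principal ideal domain $K\langle t\rangle$. In a basis of this module, $\mathbf u$ and $\mathbf w$ have entries in $K\langle t\rangle[1/t]$. Hence $\rho\in K\langle t\rangle[1/t]$.

Second, specialize the characteristic polynomials of these matrices at any point with $|t|=1$. Their roots are the values of $u$ and $w$ on the fibre, so their coefficients have absolute value at most $1$. The Gauss norm is the supremum over $|t|=1$, so both characteristic polynomials have coefficients in $R$. Thus $R[u,w]$ is finite over $R$. The $R[u,w]$-span of a basis of $B$ is then finitely generated and torsion-free over the valuation ring $R$, hence free. In an $R$-basis of this module, $\mathbf u$ and $\mathbf w$ have entries in $R$. Hence $\rho\in R$.

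So $\rho$ is a Laurent series whose coefficients all have absolute value at most $1$. The required sum is its coefficient of $t^{-1}$. ∎

We use two standard facts about the Hasse invariant $H$ [KM, §12.4]:

* It is a modular form modulo $p$ of level one and weight $p-1$, with $q$-expansion $1$.
* Over an $\mathbb F_p$-algebra, multiplication by $p$ on the formal group of an elliptic curve has the form $V(z^p)$. Here $V$ is a homomorphism of formal groups with linear coefficient $H$.

If $H=0$, pulling back the invariant differential shows that $V'=0$. In that case $[p](z)$ is a power series in $z^{p^2}$.

The second estimate is a valuation computation of the kind familiar from Lubin's work (see [Ka, Chapter 3]). For a curve with good reduction, a *Néron differential* is a generator of the invariant differentials on its smooth model.

**Lemma 4.** *Let $E'$ have good reduction, with $h(E')\ge r>0$. Let $\phi:E'\to E$ be an isogeny with cyclic kernel of $p$-power order. Write $\phi^*\omega=\mu\,\omega'$ for Néron differentials $\omega,\omega'$. Then*
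$$v(\mu)\le p^{2+2/r},$$
*whatever the degree of $\phi$.*

*Proof.* The reduction of $E'$ is supersingular, so all its $p$-power torsion lies in the formal group. Identify such points with their formal coordinates $z$, so that $v(z)>0$.

On formal groups, $\phi$ is an integral power series with nonzero reduction. Its linear coefficient is $\mu$ times a unit. Its zeros are the points of $\ker\phi$, and they are simple. Weierstrass preparation gives
$$v(\mu)=\sum_{0\ne z\in\ker\phi}v(z).\tag{2}$$

Both $p$ and $H$ vanish modulo an element of valuation $r$. Modulo that element, $[p](z)$ is therefore a series in $z^{p^2}$. Consequently
$$v([p]z)\ge\min\{r+v(z),\ p^2v(z)\}.$$
So on passing from a nonzero point $[p]z$ to $z$, the valuation either drops by at least $r$ or is divided by at least $p^2$.

A point of order $p$ has valuation at most $1$, since it is a zero of the integral series $[p](z)/z=p+\cdots$. Along a chain of successive divisions starting from such a point, the first alternative can therefore occur at most $1/r$ times. Hence every point of order $p^i$ satisfies
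$$v(z)\le p^{-2(i-1-1/r)} .$$
A cyclic group has fewer than $p^i$ points of order $p^i$. By (2),
$$v(\mu)\le\sum_{i\ge1}p^i\,p^{-2(i-1-1/r)}\le p^{2+2/r}.\qquad∎$$

## 4. Proofs of the Proposition and the Theorem

### Proof of the Proposition

Write $f=\theta^kF$ with $F$ defined on $A_r$. Shrinking $r$, assume $0<r<1/12$. Implied constants below are independent of $n$ and of the point considered.

**The contour.** The weight-zero form $H^{12}/\Delta^{p-1}$ is a polynomial in $j$ over $\mathbb F_p$. Its $q$-expansion shows that this polynomial is monic of degree $p-1$. Lift it to a monic polynomial $S$ over $\mathbb Z$. Choose $\varpi\in K$ of valuation $r$, and put
$$t=\varpi^{12}/S(j):X\longrightarrow\mathbb P^1 .$$
At points of good reduction, $\min\{1,v(S(j))\}=\min\{1,12h\}$. At all other points, $|S(j)|>1$. Hence
$$\{|t|\le1\}=\{h\le r\},\qquad\{|t|=1\}=\{h=r\},$$
and the zeros of $t$ are the cusps.

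It follows that $t\circ\pi_2$ is a finite map from $Z_n=\pi_2^{-1}(A_r)$ to the closed unit disc. At a point $(E,P,C)$ of $\partial Z_n$, the curve $E'=E/C$ has $h(E')=r$. In particular $E'$ and the isogenous curve $E$ both have good reduction.

Every element of $\mathcal O(Y)$ is integral over $K[j]$, so it is bounded on the good reduction locus $\{|j|\le1\}$. Its pullbacks by $\pi_1$ and $\pi_2$ are therefore $O(1)$ on $\partial Z_n$. Also $\pi_2^*F$ is $O(1)$ there, because $F$ is regular on the fixed affinoid $A_r\cap\{|t|=1\}$.

**The size of $\Theta_n$.** Since $\theta$ has no zeros in the upper half-plane, $\varepsilon=\theta^{24}/\Delta$ is a unit of $\mathcal O(Y)$. Let $\phi:E'\to E$ be the dual of the quotient map. It is cyclic of degree $p^{2n}$. For any nonzero invariant differential $\omega$ on $E$,
$$\Theta_n^{24}=\frac{\pi_2^*\varepsilon}{\pi_1^*\varepsilon}\cdot p^{24n}\,\frac{\Delta(E',\phi^*\omega)}{\Delta(E,\omega)} .\tag{3}$$
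Indeed, over $\mathbb C$ the map $\phi$ is multiplication by $p^{2n}$ from $\mathbb C/(\mathbb Z+\mathbb Z\tau/p^{2n})$ to $\mathbb C/(\mathbb Z+\mathbb Z\tau)$. So the factor after the dot is $\Delta(\tau/p^{2n})/\Delta(\tau)$.

At a point of $\partial Z_n$, take Néron differentials and write $\phi^*\omega=\mu\omega'$. The discriminants $\Delta(E,\omega)$ and $\Delta(E',\omega')$ are units. So the last fraction in (3) has absolute value $|\mu|^{-12}$, which is $O(1)$ by Lemma 4. The first fraction is $O(1)$ because $\varepsilon^{\pm1}\in\mathcal O(Y)$. Therefore
$$|\Theta_n|=O(p^{-n})\quad\text{on }\partial Z_n .\tag{4}$$

**Cauchy's inequality.** The differential $\eta$ is regular on the affine curve $Y$. So it is a finite sum $\sum_i a_i\,db_i$ with $a_i,b_i\in\mathcal O(Y)$. Then $\xi_n=\sum_iu_i\,dw_i$, where
$$u_i=p^{-2n}\,\Theta_n^k\cdot\pi_2^*F\cdot\pi_1^*a_i,\qquad w_i=\pi_1^*b_i .$$
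These functions have poles only at cusps. On $\partial Z_n$ we have $\|w_i\|=O(1)$ and, by (4), $\|u_i\|=O(p^{2n-kn})$. Lemmas 2 and 3 now give
$$|\langle U^nf,\eta\rangle|=\Big|\sum_{\text{cusps }y\in Z_n}\operatorname{Res}_y\xi_n\Big|\le\max_i\|u_i\|\,\|w_i\|=O\big(p^{-n(k-2)}\big).\qquad∎$$

### Proof of the Theorem

Fix a test differential $\eta$. By the Proposition, the sequence
$$c_n=\langle U^nf,\eta\rangle/p^{n(k-2)}\in K\qquad(n\ge0)$$
is bounded. Since $Q(U)f$ is classical, Lemma 2 gives $\langle U^nQ(U)f,\eta\rangle=0$ for all $n\geq 0$.

Let $\alpha_1,\dots,\alpha_\ell$ be the roots of $Q$. They are nonzero, since their valuations are finite. Let $\sigma$ be the shift $(c_n)\mapsto(c_{n+1})$. The vanishing just obtained says that $(c_n)$ is killed by
$$\prod_{i=1}^{\ell}\Big(1-\frac{p^{k-2}}{\alpha_i}\,\sigma\Big).$$
Since $|p^{k-2}/\alpha_i|<1$, each factor preserves the supremum norm of a bounded sequence. Hence $(c_n)=0$, and in particular $\langle f,\eta\rangle=0$. This holds for every $\eta$, so $f$ is classical by Lemma 1. ∎

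## 5. Ramsey's formulation

It remains to match definitions. Let $N$ be prime to $p$. Put $M_0=4Np$ if $p$ is odd and $M_0=4N$ if $p=2$. Let $m\ge1$ and put $M=M_0p^{m-1}$. Let $\kappa(x)=x^\lambda\psi(x)$, where $\lambda\ge0$ and $\psi$ is a character modulo the $p$-part of $M$. Put $k=2\lambda+1$. Let $K_0$ be a complete, discretely valued extension of $\mathbb Q_p$ containing the values of $\psi$.

Ramsey's region $X_1(M)^{\mathrm{an}}_{\ge p^{-r}}$ is $A_r$. By Igusa's irreducibility theorem it does not depend on $\zeta_M$, so it is defined over $\mathbb Q_p$ and is geometrically connected. Let $E_\kappa$ be the Eisenstein series that he attaches to $\kappa$. His definitions are as follows.

* An element $G\in\widetilde M^\dagger_\kappa(4N,K_0)$ is a section of $\mathcal O(\lfloor\Sigma\rfloor)$ on some $A_r$ of level $M_0$, lying in a prescribed eigenspace for the diamond operators. Its $q$-expansion is $f=\theta E_\kappa G(q)$.
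* The Hecke operator is $U_{p^2}G=p^{-2}\pi_{1*}(\mathbf H\cdot\pi_2^*G)$, where $\mathbf H$ has expansion $(\theta E_\kappa)(s)/(\theta E_\kappa)(s^{p^2})$.
* $G$ is classical if $F=G\,E_\kappa/\theta^{k-1}$, with $G$ pulled back to level $M$, extends to a section of $\mathcal O(\lfloor k\Sigma\rfloor)$ on all of $X_1(M)$.

**Corollary** (Ramsey). *Let $G\in\widetilde M^\dagger_\kappa(4N,K_0)$. Let $Q\in K_0[T]$ be monic, with all roots of valuation less than $2\lambda-1$. If $Q(U_{p^2})G$ is classical, then $G$ is classical.*

*Proof.* Membership in the finite-dimensional space of global sections can be checked after extending scalars. So we work over a completed algebraic closure $K$ of $K_0$.

The expansion of $F$ is $f/\theta^k$. The region $A_r$ is connected, and global analytic sections on $X$ are algebraic. So $G$ is classical exactly when $f$ is classical in the sense of §1. At $\infty$, the trace $\pi_{1*}$ sums over the $p^2$ roots $s$ of $s^{p^2}=q$. So $U_{p^2}G$ has $q$-expansion $Uf$. Thus $Q(U)f$ is classical. Note also that $2\lambda-1=k-2$.

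Suppose $\lambda\ge1$. Then $E_\kappa$ is a classical Eisenstein series of weight $\lambda$ on $\Gamma_1(M)$. Hence $E_\kappa/\theta^{k-1}$ is a rational function with divisor at least $-(k-1)\Sigma$. It follows that $\operatorname{div}F\ge-k\Sigma$ on $A_r$, and the Theorem applies.

Suppose $\lambda=0$. Then $E_\kappa$ need not be classical, but the estimate of the Proposition reads $O(p^n)$ and holds trivially. Indeed, $G$ is bounded on the disc $|q|<1$ around $\infty$, and $\theta E_\kappa$ has bounded coefficients. So $f$ has bounded coefficients, and $\langle U^nf,\eta\rangle$ is bounded. The proof of the Theorem used overconvergence only through this estimate, so it applies unchanged. ∎
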